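\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{The inverse spectral problem for noncommutative disc algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the possible spectra of elements of the noncommutative disc algebra $\cA_n$ and of the noncommutative Hardy algebra $F_n^\infty$, $n\geq 2$. Let $\sigma(G)$ be the spectrum of $G$, and let $\Sigma(G)$ be the set of eigenvalues of $G(X)$, as $X$ runs over the matrix points of the open row ball. We prove that a pair $(\Omega,K)$ of planar sets equals $(\Sigma(G),\sigma(G))$ for some nonconstant $G$, in either algebra, if and only if $\Omega$ is a nonempty connected open set, $K$ is a connected compact set, and $\Omega\subset K$.
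Thus the equality $\sigma(G)=\overline{\Sigma(G)}$, proved by Jury, Martin, and Shamovich for rational $G$, fails in the strongest possible way for uniformly continuous functions. The spectra of nonconstant elements are exactly the connected compact sets with nonempty interior. An element of $\cA_n$ can be invertible at every matrix point of the closed ball without being invertible, and the spectral radius is discontinuous on $\cA_n$. The same pairs are realized on the noncommutative hyperballs and polydiscs.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\varphi$ be a bounded analytic function on the open unit disc $\DD$. By a theorem which goes back to Wintner \cite{Wi}, the analytic Toeplitz operator $T_\varphi$ on the Hardy space $H^2(\DD)$ has spectrum
$$
\sigma(T_\varphi)=\overline{\varphi(\DD)}.
$$
This formula recovers the spectrum from the values of the symbol and shows that it depends continuously on the symbol. Together with the uniformization theorem, it also solves the inverse problem: the spectra of nonscalar analytic Toeplitz operators are the closures of the bounded domains in $\CC$.

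In several noncommuting variables, the place of $H^2(\DD)$ is taken by the full Fock space, and that of the unilateral shift by the left creation operators $S_1,\ldots,S_n$. The norm-closed and the weakly closed unital algebras which they generate are the noncommutative disc algebra $\cA_n$ and the noncommutative Hardy algebra $F_n^\infty$ of Popescu (\cite{Po-vN}, \cite{Po-analytic}, \cite{Po-disc}). An element $G\in F_n^\infty$ can be evaluated at any tuple $X=(X_1,\ldots,X_n)$ of operators with
$$
\|X\|:=\|X_1X_1^*+\cdots+X_nX_n^*\|^{1/2}<1,
$$
and its norm is the supremum of $\|G(X)\|$ over the tuples of matrices of this kind (see \cite{Po-holomorphic}, \cite{SSS}). The counterpart of $\varphi(\DD)$ is the {\it matrix spectrum}
$$
\Sigma(G):=\bigcup\left\{\sigma(G(X)):\ X\in M_d(\CC)^n,\ d\geq 1,\ \|X\|<1\right\}.
$$
The following was known about the spectrum $\sigma(G)$ when $n\geq2$.

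{\bf Arbitrary elements.}
\begin{enumerate}
\item[(i)] Davidson and Pitts \cite{DP} proved that the spectrum of a nonscalar $G\in F_n^\infty$ is connected and has more than one point.
\item[(ii)] Since $F_n^\infty$ is the algebra of bounded noncommutative functions on the matrix ball \cite{SSS}, we have $\lambda\notin\sigma(G)$ if and only if the matrices $\lambda-G(X)$ have uniformly bounded inverses. For $n=1$, such a bound is automatic when $\lambda\notin\overline{\Sigma(G)}$.
\end{enumerate}

{\bf Rational elements.}
\begin{enumerate}
\item[(i)] Jury, Martin, and Shamovich \cite{JMS} proved that $\sigma(G)=\overline{\Sigma(G)}$ for every noncommutative rational function $G\in F_n^\infty$, and that every such $G$ is a point of continuity of the spectrum. This is the earlier work closest to ours.
\item[(ii)] On more general operator balls, such as the noncommutative polydisc, the domains of rational functions were studied by Shalit and Shamovich \cite{ShSh}, and the polynomials without matrix zeros by Sampat and Tornes \cite{ST}.
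\end{enumerate}

These results leave open whether the equality $\sigma(G)=\overline{\Sigma(G)}$ holds for all $G$, whether the spectrum is continuous on $\cA_n$, and which sets occur as spectra. The purpose of this paper is to settle all three questions by finding every pair $(\Sigma(G),\sigma(G))$. Our main result, Theorem \ref{main}, states that for $n\geq 2$
\begin{quote}
{\it the pairs $(\Sigma(G),\sigma(G))$, with $G$ nonconstant in $\cA_n$ or in $F_n^\infty$, are exactly the pairs $(\Omega,K)$ in which $\Omega$ is a domain, $K$ is a continuum, and $\Omega\subset K$.}
\end{quote}
Here a {\it domain} is a nonempty connected open subset of $\CC$, and a {\it continuum} is a connected compact one. For instance, $\Omega$ may be a small disc while $K$ is a large one, or $K$ may be a closed disc with an arbitrary continuum attached to it.

In Section 1, we recall the Berezin transform and the von Neumann inequality, and check that the conditions on $\Omega$ and $K$ are necessary.

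In Section 2, we perturb a polynomial by a polynomial in additional variables. The perturbation raises a given matrix coefficient of the resolvent to an arbitrarily high power, yet it keeps the spectrum inside $\Omega$ and is almost invisible on any smaller ball. It is built from averages of powers of isometries, which act approximately as rank one operators. Such averages are familiar from the atomic representations of \cite{DP}.

In Section 3, we iterate this perturbation and prove the main result in infinitely many variables. The iteration follows the pattern of Kakutani's example of a limit of nilpotent operators with positive spectral radius (see \cite{Ri}). Among all Hilbert space operators, the limits of nilpotents were described by Apostol, Foia\c s, and Voiculescu \cite{AFV}. The algebra $\cA_n$ contains no nonzero quasinilpotents and no nontrivial idempotents, and Section 2 supplies a substitute for them. The shape of the spectrum is controlled by Hilbert's lemniscate theorem.

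In Section 4, we pass to finitely many variables. We deduce that invertibility in $\cA_n$ cannot be tested pointwise on the closed matrix ball, and that the spectral radius is discontinuous on $\cA_n$. (A Banach algebra without quasinilpotents on which the spectral radius is discontinuous was constructed by M\"uller \cite{Mu}.)

In Section 5, we realize the same pairs on the noncommutative hyperballs and polydiscs.

\bigskip

\section{Noncommutative disc algebras, Berezin transforms, and matrix spectra}

In this section, we fix the notation and obtain the restrictions which $\Sigma(G)$ and $\sigma(G)$ must satisfy.

Let $n\in\{1,2,\ldots,\infty\}$, and let $\FF_n^+$ be the unital free semigroup on $n$ generators. We call the noncommuting indeterminates $Z_i$ {\it letters}, and the monomials $Z_\alpha$, $\alpha\in\FF_n^+$, {\it words}. A polynomial is a finite linear combination of words. The full Fock space $F_n^2$ is the Hilbert space of formal series $g=\sum_\alpha g_\alpha Z_\alpha$ in which the words form an orthonormal basis. Its norm is denoted by $\|\cdot\|_2$, and $S_i$ is left multiplication by $Z_i$.

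The algebra $F_n^\infty$ consists of the series $g$ for which left multiplication by $g$ is bounded on $F_n^2$. We identify $g$ with this operator, and write $\|g\|$ and $\sigma(g)$ for its norm and its spectrum. If $g$ is homogeneous, then $\|g\|=\|g\|_2$. The norm closure of the polynomials is $\cA_n$.

Since $F_n^\infty$ is the commutant of the right creation operators (\cite{Po-analytic}, \cite{DP}), it contains the inverse of each of its invertible operators. So does $\cA_n$. Indeed, if $g\in\cA_n$ is invertible, then the orbit of $g^{-1}$ under the rotations $Z_i\mapsto e^{it}Z_i$ is norm continuous, so $g^{-1}$ is the norm limit of the Fej\'er means of its homogeneous expansion. Hence $\sigma(g)$ is also the spectrum relative to these algebras.

The {\it noncommutative von Neumann inequality} (\cite{Po-vN}, \cite{Po-disc}) says that, for $X\in B(\cH)^n$ with $\|X\|\leq1$, evaluation of polynomials at $X$ extends to a contractive unital homomorphism $g\mapsto g(X)$ on $\cA_n$. By the Schwarz lemma, it follows that
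\begin{equation}\label{schwarz}
\|g(X)\|\leq\|g\|\,\|X\|\qquad\text{if } g(0)=0.
\end{equation}
For $g\in\cA_n$ and $0\le r<1$, we put $g_r:=g(rS)\in\cA_n$. Then $g_r\to g$ in norm as $r\to1$. Compressing $rS$ to finite dimensional spaces of polynomials, we see that $\|g\|$ is the supremum of $\|g(X)\|$ over the matrix tuples with $\|X\|<1$.

When $\|X\|<1$, the {\it Berezin} (or {\it Poisson}) {\it kernel}
$$
\cK_Xh:=\sum_{\alpha}Z_\alpha\otimes\Big(I-\sum_iX_iX_i^*\Big)^{1/2}X_\alpha^*h,\qquad h\in\cH,
$$
is an isometry. For $g\in F_n^\infty$, the series $g(X)=\sum_k\sum_{|\alpha|=k}g_\alpha X_\alpha$ converges in norm to the Berezin transform $\cK_X^*(g\otimes I)\cK_X$, and
\begin{equation}\label{berezin}
\cK_X\,g(X)^*=(g^*\otimes I)\cK_X
\end{equation}
(see \cite{Po-poisson}, \cite{Po-holomorphic}).

We need two more standard facts. The first is the multivariable form of an argument of Rota \cite{Ro}.
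\begin{enumerate}
\item[(A)] If $\sum_\alpha\|Y_\alpha\|^2<\infty$, then the tuple $Y$ is jointly similar to a tuple $T$ with $\|T\|<1$. Indeed, with $Q:=\sum_\alpha Y_\alpha Y_\alpha^*$ and $T_i:=Q^{-1/2}Y_iQ^{1/2}$, we have $\sum_iT_iT_i^*=I-Q^{-1}$.
\item[(B)] In a unital Banach algebra, the limit of a sequence of invertible elements $a_k$ is invertible if and only if $\sup_k\|a_k^{-1}\|<\infty$. Consequently, a noninvertible limit of invertible elements remains noninvertible under every isometric unital homomorphism.
\end{enumerate}

The connectedness of $\sigma(G)$ in the next statement is from \cite{DP}.

\begin{proposition}\label{necessary}
If $G\in F_n^\infty$ is nonconstant, then $\Sigma(G)$ is a domain, $\sigma(G)$ is a continuum, and $\Sigma(G)\subset\sigma(G)$.
\end{proposition}

\begin{proof}
We may assume that $G(0)=0$. By \eqref{berezin}, every eigenvalue of $G(X)^*$ is an eigenvalue of $G^*$, which gives the inclusion. A splitting of $\sigma(G)$ would produce a nontrivial Riesz idempotent in $F_n^\infty$. This is impossible, because formal power series have no zero divisors. The eigenvalues of $G(tX)$, $0\leq t\leq1$, can be followed along continuous paths starting at $0$, so $\Sigma(G)$ is connected.

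To prove openness, we use the following consequence of Rouch\'e's theorem. If $Q(t,\lambda)$ is holomorphic near $(t_0,\lambda_0)$, vanishes at that point, and $Q(\cdot,\lambda_0)\not\equiv0$, then $Q(\cdot,\lambda)$ has a zero near $t_0$ for all $\lambda$ near $\lambda_0$. For a tuple $X$ of $d\times d$ matrices with $\|X\|<1$, set $P(t,\lambda):=\det(\lambda-G(tX))$. If $\lambda_0\neq0$ is an eigenvalue of $G(X)$, then $P(1,\lambda_0)=0$ and $P(0,\lambda_0)\neq0$. Hence $\lambda_0$ is an interior point of $\Sigma(G)$.

It remains to treat $\lambda_0=0$. Let $p$ be the lowest nonzero homogeneous part of $G$, and let $Z_{i_1}\cdots Z_{i_d}$ be a word occurring in $p$. Take a basis $e_1,\ldots,e_d$ of $\CC^d$ and put $e_0:=e_d$. Define $X_ie_j:=\frac12e_{j-1}$ if $i=i_j$, and $X_ie_j:=0$ otherwise. If the basis is orthonormal, then $\|X\|=\frac12$. Moreover, $p(X)e_d$ is a nonzero multiple of $e_d$. Therefore $G(tX)=t^d(p(X)+O(t))$ is not nilpotent for small $t\neq0$. Write $P=\lambda^jQ$ with $j$ maximal. Then $j<d$, $Q(\cdot,0)\not\equiv0$, and $Q(0,\lambda)=\lambda^{d-j}$. The observation above, applied at $(0,0)$, shows that $0$ is an interior point of $\Sigma(G)$.
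\end{proof}

\bigskip

\section{Resolvent coefficients and perturbations in new variables}

In this section, we work in $\cA_\infty$, where unused letters are always available. We construct the perturbation on which the rest of the paper depends.

Let $\cY$ be a set of letters, and let $g,g'\in F_\infty^2$ involve no letter of $\cY$. Splitting each word at its first letter from $\cY$, we obtain
\begin{equation}\label{split}
\langle gyh,\,g'y'h'\rangle=\delta_{y,y'}\langle g,g'\rangle\langle h,h'\rangle,\qquad y,y'\in\cY,\quad h,h'\in F_\infty^2.
\end{equation}
In particular, the operator $gy$ is $\|g\|_2$ times an isometry.

Let $\cR$ be the space of polynomials in $1/\lambda$ without constant term. A nonzero element of $\cR$ is given the value $\infty$ at $\lambda=0$.

\begin{definition}
Let $f$ be a polynomial with $f(0)=0$. A function $\omega\in\cR$ is called a resolvent coefficient of $f$ if there are polynomials $\xi,\eta$ with $\|\xi\|_2\leq1=\|\eta\|_2$ such that
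$$
\omega(\lambda)=\sum_{j\geq0}\lambda^{-j-1}\langle f^j\xi,\eta\rangle.
$$
\end{definition}

The terms with $j>\deg\eta$ vanish. For every $\lambda\neq0$, we have $\omega(\lambda)=\langle(\lambda-f)^{-1}\xi,\eta\rangle$, where the inverse is taken among formal power series. When $\lambda\notin\sigma(f)$, this formal inverse is the inverse in $\cA_\infty$, and so
\begin{equation}\label{lower}
|\omega(\lambda)|\leq\|(\lambda-f)^{-1}\|,\qquad\lambda\notin\sigma(f).
\end{equation}

Fix a finite set $\cX$ of letters and integers $M,N\geq1$. Let $\eta_0,\ldots,\eta_{N+1}$ be polynomials in the letters of $\cX$ with $\|\eta_i\|_2=1$, and let $z_0,\ldots,z_{N+1}$ be distinct letters outside $\cX$. By \eqref{split}, the operators $s_i:=\eta_iz_i$ are isometries with orthogonal ranges. Define
$$
b_i:=\frac1M\sum_{k=1}^Ms_i^k,\qquad
u_i:=\frac1{\sqrt M}\sum_{l=0}^{M-1}z_is_i^l,\qquad
c_i:=\frac1\kappa\,b_i\eta_iu_i,\qquad
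\kappa:=\Big(\frac{2M^2+1}{3M^2}\Big)^{1/2}.
$$
The powers of $s_i$ are orthonormal vectors, and $b_i\eta_iu_i=M^{-3/2}\sum_{k,l=1}^Ms_i^{k+l}$. Hence $\|c_i\|_2=1$. Note that $\kappa^2\geq2/3$. The next result says that the map $v\mapsto b_ivu_j$ is almost of rank one if $i=j$, and almost zero otherwise.

\begin{proposition}\label{averages}
If $v,v'\in F_\infty^2$ involve only letters of $\cX$, then
\begin{enumerate}
\item[(i)] $\langle vu_i,v'u_i\rangle=\langle v,v'\rangle$ and $\langle b_ivu_i,c_i\rangle=\kappa\langle v,\eta_i\rangle$;
\item[(ii)] $\|b_ivu_j-\delta_{ij}\kappa\langle v,\eta_i\rangle c_i\|_2\leq M^{-1/2}\|v\|_2$.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[(iii)] the column operator $B$ with entries $b_0,\ldots,b_N$ satisfies $\|B\|^2\leq1+2NM^{-1/2}$;
\item[(iv)] $\|b_i(X)\|\leq M^{-1}(1-\|X\|)^{-1}$ whenever $\|X\|<1$.
\end{enumerate}
\end{proposition}

\begin{proof}
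Counting the occurrences of $z_i$ and applying \eqref{split} repeatedly, we get
\begin{equation}\label{tensor}
\langle s_i^kvz_is_i^l,\ s_i^{k'}v'z_is_i^{l'}\rangle=
\begin{cases}
0,&\text{if }k+l\neq k'+l',\\
\langle v,v'\rangle,&\text{if }(k,l)=(k',l'),\\
\langle v,\eta_i\rangle\langle\eta_i,v'\rangle,&\text{otherwise}.
\end{cases}
\end{equation}
The case $k=k'=0$ gives the first identity in (i). Now write $v=\langle v,\eta_i\rangle\eta_i+v^\perp$, so that
$$
b_ivu_i=\kappa\langle v,\eta_i\rangle c_i+M^{-3/2}\sum_{k=1}^M\sum_{l=0}^{M-1}s_i^kv^\perp z_is_i^l.
$$
By \eqref{tensor}, the $M^2$ terms of the double sum have norm $\|v^\perp\|_2$, and they are orthogonal to each other and to $c_i$. This proves the second identity in (i), as well as (ii) for $i=j$. If $i\neq j$, the vector $s_i^kvz_js_j^l$ has norm $\|v\|_2$, and each of its words contains $z_i$ exactly $k$ times and $z_j$ exactly $l+1$ times. These vectors are therefore orthogonal, and $\|b_ivu_j\|_2=M^{-1/2}\|v\|_2$.

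To prove (iii), let $i\neq j$ and write
$$
b_ib_j^*=(b_is_j)s_j^*b_j^*+b_i\big(b_j(I-s_js_j^*)\big)^*.
$$
The isometries $s_i^ks_j$, $k\geq1$, have orthogonal ranges, and so do the contractions $s_j^k(I-s_js_j^*)$, $k\geq1$. Thus $b_is_j$ and $b_j(I-s_js_j^*)$ have norm at most $M^{-1/2}$, and $\|b_ib_j^*\|\leq2M^{-1/2}$. Since $\|b_i\|\leq1$ and $BB^*=[b_ib_j^*]$, part (iii) follows. Finally, \eqref{schwarz} gives $\|s_i(X)\|\leq\|X\|$, which implies (iv).
\end{proof}

The following theorem is the main result of this section. It is essential that the bounds in (i) and (ii) do not depend on $N$.

\begin{theorem}\label{perturbation}
Let $\Omega$ be a bounded domain, and let $f$ be a polynomial with $f(0)=0$ and $\sigma(f)\subset\Omega$. Put $C:=\sup_{\lambda\notin\Omega}\|(\lambda-f)^{-1}\|$. Let $\epsilon>0$ and $\varphi,\psi\in\cR$ be such that $\varphi/\epsilon$ and $\psi/\epsilon$ are resolvent coefficients of $f$, and $|\psi|\leq\frac12$ on $\CC\setminus\Omega$.

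For any $N\geq1$, $r\in(0,1)$, and $\delta>0$, there is a polynomial $g$, each word of which contains a letter not occurring in $f$, such that $g$ and $\widetilde f:=f+g$ have the following properties.
\begin{enumerate}
\item[(i)] $\|g\|\leq2\epsilon$, and $\|g(X)\|\leq\delta$ whenever $\|X\|\leq r$.
\item[(ii)] $\sigma(\widetilde f)\subset\Omega$. If $\frac12\leq t<1$, $\lambda\notin\Omega$, and $|\varphi(\lambda)|\leq t$, then
$$
\|(\lambda-\widetilde f)^{-1}\|\leq C+\frac{4\epsilon C^2}{1-t}.
$$
\item[(iii)] $\varphi^{N+1}/\epsilon$ is a resolvent coefficient of $\widetilde f$.
\item[(iv)] If $\lambda\neq0$ and $|\psi(\lambda)|>1$, then $\lambda\in\Sigma(\widetilde f)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(\xi_0,\eta_0)$ represent $\psi/\epsilon$, let $(\xi,\eta)$ represent $\varphi/\epsilon$, and set $(\xi_j,\eta_j):=(\xi,\eta)$ for $1\leq j\leq N+1$. Let $\cX$ be the set of letters occurring in $f$ or in these polynomials. Choose distinct letters $z_0,\ldots,z_{N+1},y_0,\ldots,y_N$ outside $\cX$, and form $b_i,u_i,c_i$, and $B$ as above. The integer $M$ will be taken large.

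Write $0':=0$ and $j':=j+1$ for $1\leq j\leq N$. Let $A$ be the row operator with entries $\frac\epsilon\kappa\xi_{j'}u_{j'}y_j$, $0\leq j\leq N$, and define
\begin{equation}\label{def-g}
g:=AB=\frac\epsilon\kappa\,\xi_0u_0y_0b_0+\frac\epsilon\kappa\sum_{j=1}^N\xi u_{j+1}y_jb_j.
\end{equation}
By \eqref{split} and Proposition \ref{averages}(i), we have $\|A\|\leq\epsilon/\kappa$. If $M\geq4N^2$, then $\|B\|\leq\sqrt2$, and so
\begin{equation}\label{AB}
\|g\|\leq\|A\|\,\|B\|\leq\sqrt3\,\epsilon\leq2\epsilon.
\end{equation}
For $\|X\|\leq r$, the von Neumann inequality and Proposition \ref{averages}(iv) give
$$
\|g(X)\|\leq\frac{2\epsilon(N+1)}{M(1-r)}.
$$
Thus (i) holds for large $M$.

To prove (ii), let $\lambda\notin\Omega$ and $R:=(\lambda-f)^{-1}$. The series $R$ involves only letters of $\cX$. The operator matrix $T:=BRA$ has entries
$$
T_{ij}=\frac\epsilon\kappa\,b_i(R\xi_{j'})u_{j'}\,y_j,\qquad0\leq i,j\leq N.
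$$
Let $T^0$ be the matrix with entries
$$
T^0_{00}:=\psi(\lambda)c_0y_0,\qquad T^0_{j+1,j}:=\varphi(\lambda)c_{j+1}y_j\quad(1\leq j\leq N-1),
$$
and zeros elsewhere. Each difference $T_{ij}-T^0_{ij}$ has the form $vy_j$, where $v$ does not involve $y_j$, so its operator norm is $\|v\|_2$. Proposition \ref{averages}(ii) now yields
\begin{equation}\label{close}
\|T-T^0\|\leq2\epsilon C(N+1)M^{-1/2}.
\end{equation}
The operators $c_iy_j$ are isometries. Hence $T^0$ is the direct sum of $\psi(\lambda)$ times an isometry and $\varphi(\lambda)$ times a contraction whose $N$th power is zero. Therefore
$$
\|(I-T^0)^{-1}\|\leq\max\Big\{2,\ \sum_{k=0}^{N-1}|\varphi(\lambda)|^k\Big\}.
$$
The right-hand side does not depend on $M$. It is bounded on $\CC\setminus\Omega$, because $0\in\sigma(f)\subset\Omega$. By \eqref{close}, we can take $M$ so large that, for all $\lambda\notin\Omega$, the operator $I-T$ is invertible and $\|(I-T)^{-1}\|\leq2\|(I-T^0)^{-1}\|$. Then $\lambda-\widetilde f=R^{-1}-AB$ is invertible, with
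$$
(\lambda-\widetilde f)^{-1}=R+RA(I-T)^{-1}BR.
$$
If $|\varphi(\lambda)|\leq t$ and $\frac12\leq t<1$, then $\|(I-T)^{-1}\|\leq2/(1-t)$. Together with \eqref{AB}, this proves (ii). From now on, $M$ is fixed.

To prove (iii), consider the polynomials
$$
\widetilde\xi:=\xi u_1,\qquad
\widetilde\eta:=\eta u_{N+1}\,y_Nc_N\,y_{N-1}c_{N-1}\cdots y_1c_1.
$$
They satisfy $\|\widetilde\xi\|_2\leq1=\|\widetilde\eta\|_2$. Let $\lambda\notin\Omega$. As formal series, $(\lambda-\widetilde f)^{-1}\widetilde\xi=\sum_{k\geq0}(Rg)^kR\widetilde\xi$. Expand this by means of \eqref{def-g}. A term can contribute to the inner product with $\widetilde\eta$ only if its $y$-letters are $y_N,\ldots,y_1$, in this order. The only such term is
$$
\Big(\frac\epsilon\kappa\Big)^N(R\xi u_{N+1})\,y_N\,(b_NR\xi u_N)\,y_{N-1}\cdots y_1\,(b_1R\xi u_1).
$$
Using \eqref{split} and Proposition \ref{averages}(i), we obtain
$$
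\langle(\lambda-\widetilde f)^{-1}\widetilde\xi,\widetilde\eta\rangle
=\Big(\frac\epsilon\kappa\Big)^N\,\frac{\varphi(\lambda)}\epsilon\,\Big(\frac{\kappa\varphi(\lambda)}\epsilon\Big)^N
=\frac{\varphi(\lambda)^{N+1}}\epsilon.
$$
Both sides are given by elements of $\cR$, so (iii) follows.

To prove (iv), let $\lambda\neq0$ and $|\psi(\lambda)|>1$. Let $\cE$ be the finite dimensional space of polynomials of degree at most $\deg c_0$ in the letters of $\cX\cup\{z_0\}$. For $\rho\in(0,1]$ and $\tau\in\CC$, define a tuple $X$ on $\cE$, indexed by the letters, by
$$
X_xv:=\rho P_\cE(xv)\quad(x\in\cX\cup\{z_0\}),\qquad X_{y_0}v:=\tau\langle v,c_0\rangle1,
$$
and let all its other entries be zero. The entries have orthogonal ranges, so $\|X\|\leq\max\{\rho,|\tau|\}$. The matrix $f(X)$ is nilpotent, and we can put
$$
h:=(\lambda-f(X))^{-1}(\xi_0u_0)(X)1,\qquad\gamma(\rho):=\frac\epsilon\kappa\langle b_0(X)h,c_0\rangle.
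$$
Neither quantity depends on $\tau$, and $\gamma$ is continuous. When $\rho=1$, the vector $b_0(X)h$ is the truncation to $\cE$ of the formal series $b_0(\lambda-f)^{-1}\xi_0u_0$. Proposition \ref{averages}(i), applied to a sufficiently long truncation of $(\lambda-f)^{-1}\xi_0$, gives $\gamma(1)=\psi(\lambda)$. Choose $\rho<1$ with $|\gamma(\rho)|>1$, and set $\tau:=1/\gamma(\rho)$. Then $\|X\|<1$, $h\neq0$, and
$$
g(X)h=\tau\gamma(\rho)\,(\xi_0u_0)(X)1=(\lambda-f(X))h.
$$
Thus $\widetilde f(X)h=\lambda h$, and the theorem is proved.
\end{proof}

\bigskip

\section{Prescribed spectra in infinitely many variables}

In this section, we iterate Theorem \ref{perturbation}. Two preliminary results allow us to pass from the high power produced at one step to the resolvent coefficients needed at the next.

We use Hilbert's lemniscate theorem in the following form \cite[Theorem 5.5.8]{Ra}. If $L\subset\CC$ is compact with connected complement and $O$ is an open neighborhood of $L$, then there is a polynomial $q$ such that $|q|>\max_L|q|$ on $\CC\setminus O$.

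\begin{proposition}\label{lemniscate}
Let $E$ be a continuum containing $0$ and at least one other point, and let $U\supset E$ be a bounded open set. Then there is $\chi\in\cR$ such that $|\chi|\geq2$ on $E$ and $|\chi|\leq\frac12$ on $\CC\setminus U$.
\end{proposition}

\begin{proof}
The set $L_0:=\{0\}\cup\{1/\lambda:\lambda\notin U\}$ is compact and has interior points. The set $E':=\{1/\lambda:\lambda\in E\}$ is a connected compact subset of the Riemann sphere which contains $\infty$ and misses $L_0$. Hence it also misses the union $L$ of $L_0$ with the bounded components of its complement. Apply the lemniscate theorem to $L$ and $O:=\CC\setminus E'$. The resulting polynomial $q$ is nonconstant. After multiplying it by a scalar, we have $\max_L|q|<1<\min_{E'}|q|$. Since $E$ is bounded and $0\in U$, the function $\chi(\lambda):=\lambda^{-1}q(1/\lambda)^k$ has the required properties for large $k$.
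\end{proof}

\begin{proposition}\label{change}
Let $\omega$ be a resolvent coefficient of a polynomial $f$ with $f(0)=0$. Let $h$ be holomorphic near $\sigma(f)$, and assume that $h\omega$ agrees near $0$ with a function $\chi\in\cR$. If $\Gamma>0$ and $\|h(f)\|\leq\Gamma$, then $\chi/\Gamma$ is a resolvent coefficient of $f$.
\end{proposition}

\begin{proof}
Let $(\xi,\eta)$ represent $\omega$, and put $\ell:=\deg\eta$. Then $\langle f^j\xi,\eta\rangle=\Res_0(\lambda^j\omega)$ for all $j\geq0$, and $\lambda^{\ell+1}\omega$ is holomorphic at $0$. Write $h=q+\lambda^{\ell+1}h_1$, where $q$ is a polynomial and $h_1$ is holomorphic near $\sigma(f)$. The range of $f^{\ell+1}$ is orthogonal to $\eta$. Consequently,
$$
\langle f^jh(f)\xi,\eta\rangle=\langle f^jq(f)\xi,\eta\rangle=\Res_0(\lambda^jq\omega)=\Res_0(\lambda^j\chi),\qquad j\geq0.
$$
Let $\xi'$ be the orthogonal projection of $\Gamma^{-1}h(f)\xi$ onto the space of polynomials of degree at most $\ell$ in the letters of $\eta$. Then $\|\xi'\|_2\leq1$. This space contains all the vectors $(f^*)^j\eta$, so $(\xi',\eta)$ represents $\chi/\Gamma$.
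\end{proof}

\begin{theorem}\label{infinite}
Let $\Omega$ be a domain contained in a continuum $K$. There is $F\in\cA_\infty$ such that
\begin{enumerate}
\item[(i)] $\sigma(F(X))\subset\Omega$ for every tuple $X$ of operators with $\|X\|<1$;
\item[(ii)] every $\lambda\in\Omega$ is an eigenvalue of $F(X)$ for some matrix tuple $X$ with $\|X\|<1$ and with only finitely many nonzero entries;
\item[(iii)] $\sigma(F)=K$.
\end{enumerate}
\end{theorem}

\begin{proof}
After a translation, we may assume that $0\in\Omega$. Put $a:=\max_{\lambda\in K}|\lambda|$ and
$$
U_0:=\{\lambda:|\lambda|<4a\},\qquad U_k:=\{\lambda:\operatorname{dist}(\lambda,K)<1/k\}\quad(k\geq1).
$$
Choose continua $E_k$, $k\geq1$, each containing a neighborhood of $0$, whose union is $\Omega$. We construct polynomials $f_k$ with $f_k(0)=0$, numbers $\epsilon_k>0$, and functions $\varphi_k,\psi_k\in\cR$ such that
\begin{enumerate}
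\item[(a)] $\sigma(f_k)\subset\Omega$, and $\varphi_k/\epsilon_k$ and $\psi_k/\epsilon_k$ are resolvent coefficients of $f_k$;
\item[(b)] $|\varphi_k|\geq2$ on $K$, and $|\varphi_k|\leq\frac12$ on $\CC\setminus U_k$;
\item[(c)] $|\psi_k|\leq\frac12$ on $\CC\setminus\Omega$ and, if $k\geq1$, $|\psi_k|\geq2$ on $E_k$.
\end{enumerate}
We start with $f_0:=0$, $\epsilon_0:=2a$, $\varphi_0(\lambda):=2a/\lambda$, and $\psi_0:=0$. The two coefficients in (a) are represented by the pairs $(1,1)$ and $(0,1)$.

Assume that the construction has been carried out up to the index $k$. Set
$$
C_k:=\sup_{\lambda\notin\Omega}\|(\lambda-f_k)^{-1}\|,\qquad
L_k:=1+\max_{j\leq k}\,(C_j+8\epsilon_jC_j^2),\qquad
\epsilon_{k+1}:=\frac{2^{-k-3}}{L_k}.
$$
Apply Proposition \ref{lemniscate} to $K$ and its neighborhood $U_{k+1}\cap\{|\varphi_k|>1\}$ to obtain a function $\chi_1$. Apply it to $E_{k+1}$ and $\Omega$ to obtain a function $\chi_2$. Since $|\varphi_k|\geq2$ on $\Omega$, we have
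\begin{equation}\label{chi-small}
|\chi_i|\leq\tfrac12\quad\text{on }\{|\varphi_k|\leq1\},\qquad i=1,2.
\end{equation}
Let $d\geq2$ be an integer at least as large as the orders of the poles of $\chi_1$ and $\chi_2$. Choose $t\in(\frac12,1)$ such that $t^d\geq\frac12$ and no critical value of $\varphi_k$ has modulus $t$. The open set $D:=\{|\varphi_k|>t\}$ is bounded and contains $K$. Its boundary is the set $\{|\varphi_k|=t\}$, a finite union of smooth Jordan curves. Put
$$
\Gamma:=\frac{\operatorname{length}(\partial D)}{2\pi}\Big(C_k+\frac{4\epsilon_kC_k^2}{1-t}\Big),\qquad
\theta:=\frac{\epsilon_{k+1}}{\epsilon_k\Gamma}.
$$
Choose an integer $p\geq1$ such that $2^p\theta\geq2$ and $2^{-p}\theta\leq\frac12$. The functions
$$
\varphi_{k+1}:=\theta\chi_1^p,\qquad\psi_{k+1}:=\theta\chi_2^p
$$
then satisfy (b) and (c).

Only now do we apply Theorem \ref{perturbation}, to $f_k,\epsilon_k,\varphi_k,\psi_k$, with
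$$
N:=pd-1,\qquad r:=1-2^{-k-1},\qquad\delta:=2^{-k-2}/L_k.
$$
Denote the resulting polynomial by $g_k$, and set $f_{k+1}:=f_k+g_k$. Then $\sigma(f_{k+1})\subset\Omega\subset D$, and $\varphi_k^{pd}/\epsilon_k$ is a resolvent coefficient of $f_{k+1}$. Consider the rational functions
$$
h_i:=\chi_i^p/\varphi_k^{pd},\qquad i=1,2.
$$
They are holomorphic near $\overline D$, because $\varphi_k$ has no zero in $\overline D$ and $\varphi_k^{pd}$ has a pole of order at least $pd$ at $0$. By \eqref{chi-small}, we have $|h_i|\leq(2t^d)^{-p}\leq1$ on $\partial D$. The Cauchy formula
$$
h_i(f_{k+1})=\frac1{2\pi\sqrt{-1}}\int_{\partial D}h_i(\lambda)(\lambda-f_{k+1})^{-1}\,d\lambda
$$
and Theorem \ref{perturbation}(ii) give $\|h_i(f_{k+1})\|\leq\Gamma$. By Proposition \ref{change}, the functions $\chi_i^p/(\epsilon_k\Gamma)$ are resolvent coefficients of $f_{k+1}$. These functions are $\varphi_{k+1}/\epsilon_{k+1}$ and $\psi_{k+1}/\epsilon_{k+1}$. Thus (a) holds, and the induction is complete.

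For $j\geq1$, we have $\|g_j\|\leq2\epsilon_j=2^{-j-1}/L_{j-1}$, and the sequence $L_j$ is nondecreasing. Hence $f_k$ converges in norm to an element $F\in\cA_\infty$, and
\begin{equation}\label{tail}
\|F-f_{k+1}\|\leq\frac1{2L_k},\qquad k\geq0.
\end{equation}

To prove (i), let $\|X\|<1$ and choose $k$ with $\|X\|\leq1-2^{-k-1}$. Then
$$
\|F(X)-f_k(X)\|\leq\sum_{j\geq k}\|g_j(X)\|\leq\sum_{j\geq k}\frac{2^{-j-2}}{L_j}\leq\frac1{2L_k}.
$$
If $\lambda\notin\Omega$, the von Neumann inequality shows that $\lambda-f_k(X)$ has an inverse of norm at most $C_k\leq L_k$. Therefore $\lambda-F(X)$ is invertible.

In (ii), the value $\lambda=0$ is attained at $X=0$. Any other $\lambda\in\Omega$ belongs to some $E_k$. By (c) and Theorem \ref{perturbation}(iv), it is an eigenvalue of $f_{k+1}(X)$ for some matrix tuple with $\|X\|<1$. We may replace by zero the entries of $X$ corresponding to letters which do not occur in $f_{k+1}$. No word of $f_j$ is cancelled by $g_j$, so the sets of letters occurring in $f_j$ increase with $j$. Hence, for $j\geq k+1$, each word of $g_j$ contains a letter absent from $f_{k+1}$, and $g_j(X)=0$. Thus $F(X)=f_{k+1}(X)$.

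It remains to prove (iii). If $\lambda\notin K$, then $\lambda\notin U_k$ for some $k$. By (b) and Theorem \ref{perturbation}(ii) with $t=\frac12$, we have $\|(\lambda-f_{k+1})^{-1}\|\leq L_k$. So $\lambda-F$ is invertible, by \eqref{tail}. If $\lambda\in K\setminus\Omega$, then (a), (b), and \eqref{lower} give
$$
\|(\lambda-f_k)^{-1}\|\geq2/\epsilon_k\to\infty,
$$
and $\lambda\in\sigma(F)$ by (B). Finally, $\Omega\subset\sigma(F)$ by (ii) and \eqref{berezin}.
\end{proof}

\bigskip

\section{The inverse spectral problem for $\cA_n$ and $F_n^\infty$}

In this section, we prove the main result and derive its consequences for invertibility and spectral continuity. The passage to finitely many variables uses the standard embedding of $\cA_\infty$ into $\cA_2$.

\begin{theorem}\label{main}
Let $2\leq n\leq\infty$, and let $\Omega,K\subset\CC$. The following statements are equivalent:
\begin{enumerate}
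\item[(i)] there is a nonconstant $G\in\cA_n$ with $\Sigma(G)=\Omega$ and $\sigma(G)=K$;
\item[(ii)] there is a nonconstant $G\in F_n^\infty$ with $\Sigma(G)=\Omega$ and $\sigma(G)=K$;
\item[(iii)] $\Omega$ is a domain, $K$ is a continuum, and $\Omega\subset K$.
\end{enumerate}
In this case, $G\in\cA_n$ can be chosen so that, in addition, $\sigma(G(T))\subset\Omega$ for every tuple $T$ of Hilbert space operators with $\|T\|<1$.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Proposition \ref{necessary}. Assume (iii), and let $F$ be given by Theorem \ref{infinite}. If $n=\infty$, we take $G:=F$.

Let $n<\infty$. The words $V_j:=Z_1^{j-1}Z_2$, $j\geq1$, are isometries with orthogonal ranges, so $\iota(g):=g(V_1,V_2,\ldots)$ defines a contractive unital homomorphism $\iota:\cA_\infty\to\cA_n$. The products $V_\alpha$, $\alpha\in\FF_\infty^+$, are distinct words. On their closed span, the $V_j$ act as the left creation operators. Hence $\iota$ is isometric. Set $G:=\iota(F)$. Then $\sigma(G)\subset K$. If $\lambda\in K\setminus\Omega$, then $\lambda-F$ is a noninvertible limit of the elements $\lambda-F_r$, which are invertible by Theorem \ref{infinite}(i). By (B), $K\setminus\Omega\subset\sigma(G)$.

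Let $\|T\|=r<1$. Then $T_2T_2^*\leq r^2(I-T_1T_1^*)$, and a telescoping sum gives
$$
\sum_{j\geq1}V_j(T)V_j(T)^*\leq r^2I.
$$
Since $G(T)=F(V_1(T),V_2(T),\ldots)$, we conclude that $\sigma(G(T))\subset\Omega$.

It remains to show that $\Omega\subset\Sigma(G)$, which also gives $\Omega\subset\sigma(G)$. Let $\lambda\in\Omega$. Choose a tuple $X=(X_1,\ldots,X_J,0,\ldots)$ on a finite dimensional space $\cE$ as in Theorem \ref{infinite}(ii). On $\cE^J$, define
$$
Y_1(h_1,\ldots,h_J):=(h_2,\ldots,h_J,0),\qquad Y_2(h_1,\ldots,h_J):=(X_1h_1,\ldots,X_Jh_1),
$$
and $Y_i:=0$ for $i>2$. If $\pi:\cE^J\to\cE$ is the first coordinate map, then $\pi V_j(Y)=X_j\pi$ for all $j\geq1$.

Every word in $Z_1,Z_2$ has the form $V_{j_1}\cdots V_{j_k}Z_1^l$. Its value at $Y$ is zero unless $l<J$ and $j_1,\ldots,j_k\leq J$. Since $Y_2$ factors through $\pi$, for $k\geq1$ this value has norm at most $\|Y_2\|\,\|X_{j_2}\cdots X_{j_k}\|$. Moreover,
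$$
\sum_{|\alpha|=k}\|X_\alpha\|^2\leq\operatorname{trace}\sum_{|\alpha|=k}X_\alpha X_\alpha^*\leq(\dim\cE)\|X\|^{2k}.
$$
It follows that $\sum_\alpha\|Y_\alpha\|^2<\infty$. By (A), there is an invertible matrix $P$ such that $T:=P^{-1}YP$ satisfies $\|T\|<1$. The surjection $\pi P$ intertwines $V_j(T)$ with $X_j$, and therefore $G(T)$ with $F(X)$. Hence $\lambda$ is an eigenvalue of $G(T)$.
\end{proof}

\begin{corollary}
Let $n\geq2$. A compact set $K\subset\CC$ is the spectrum of a nonscalar element of $\cA_n$, or of $F_n^\infty$, if and only if it is connected and has nonempty interior.
\end{corollary}

In particular, the spectrum need not be the closure of its interior, as it is for $n=1$. The next result shows that the eigenvalues at matrix points give no control on the spectral radius.

\begin{corollary}\label{jump}
Let $2\leq n<\infty$ and $0<\epsilon<1$. There is $G\in\cA_n$ such that
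\begin{enumerate}
\item[(i)] $\sigma(G)=\overline\DD$, while $\sigma(G_r)\subset\epsilon\DD$ for all $r\in[0,1)$;
\item[(ii)] $\sigma(G(X))\subset\epsilon\overline\DD$ for every matrix tuple $X$ with $\|X\|\leq1$.
\end{enumerate}
Consequently, the spectrum and the spectral radius are discontinuous on $\cA_n$. The element $1-G$ is invertible at every matrix point of the closed ball, but it is not invertible in $F_n^\infty$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $\Omega=\epsilon\DD$ and $K=\overline\DD$. Taking $T=rS$ gives (i). Part (ii) follows from $G(rX)\to G(X)$ and the continuity of the eigenvalues of matrices.
\end{proof}

For $n=1$, all the simple modules over the disc algebra are one dimensional. For $n\geq2$, even the finite dimensional simple modules fail to detect invertibility.

\begin{corollary}
Let $G$ be as in Corollary \ref{jump}. Then $1-G$ belongs to a maximal left ideal of $\cA_n$, and every such ideal has infinite codimension.
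\end{corollary}

\begin{proof}
A left invertible limit of invertible elements is invertible. Hence $1-G$ is not left invertible, and it lies in a maximal left ideal. Let $\mathcal M$ be any such ideal. It is closed. Suppose that $\cA_n/\mathcal M$ is finite dimensional, and equip it with an inner product. Let $\pi$ be the bounded representation of $\cA_n$ on this space, and set $Y_i:=\pi(Z_i)$. Since $\|p\|=\|p\|_2$ for homogeneous $p$, the sums $\sum_{|\alpha|=k}\|Y_\alpha\|^2$ are bounded in $k$. By (A), for each $r<1$ the tuple $rY$ is similar to a matrix point of the open ball. Thus $\sigma(\pi(G_r))\subset\epsilon\DD$, and $\sigma(\pi(G))\subset\epsilon\overline\DD$. This is a contradiction, because $\pi(G)$ fixes the class of $1$.
\end{proof}

We remark that, for finite $n$, the equality $\sigma(G)=\overline{\Sigma(G)}$ nevertheless holds on a dense $G_\delta$ subset of $\cA_n$. Indeed, for each $\delta>0$, the set of all $G$ with $\sigma(G)\subset\Sigma(G)+\delta\DD$ is open, by the compactness and upper semicontinuity of the spectrum and the continuity of eigenvalues. By \cite{JMS}, it contains the polynomials.

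\bigskip

\section{Noncommutative hyperballs and polydiscs}

In this section, we carry the construction over to two other families of noncommutative domains. Throughout, $2\leq n<\infty$, and $\Omega$ is a domain contained in a continuum $K$.

Let $m\geq1$ and $\Phi_X(Q):=\sum_iX_iQX_i^*$. The {\it noncommutative $m$-hyperball} ${\bf D}^m$ consists of the $n$-tuples $X$ such that $(\operatorname{id}-\Phi_X)^k(I)\geq0$ for $1\leq k\leq m$. Its universal model \cite{Po-models} is the tuple $W$ of weighted creation operators
$$
W_iZ_\alpha:=\Big(\frac{|\alpha|+1}{|\alpha|+m}\Big)^{1/2}Z_iZ_\alpha,\qquad\alpha\in\FF_n^+.
$$
Since $\|W\|\leq1$, the operator $G(W)$ is defined for all $G\in\cA_n$.

\begin{theorem}
There is $G\in\cA_n$ such that, for every $m\geq1$, the operator $G(W)$ has spectrum $K$, and the eigenvalues of $G$ at the matrix points of $\bigcup_{0\le r<1}r{\bf D}^m$ form the set $\Omega$.
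\end{theorem}

\begin{proof}
Take $G$ as in the last assertion of Theorem \ref{main}. The set $\bigcup_{r<1}r{\bf D}^m$ is contained in the open ball. Conversely, let $X$ be a matrix tuple with $\|X\|<r<1$, and put $Q:=(\operatorname{id}-\Phi_{X/r})^{-m}(I)\geq I$. Then $(\operatorname{id}-\Phi_{X/r})^k(Q)\geq0$ for $k\leq m$, so $Q^{-1/2}XQ^{1/2}\in r{\bf D}^m$. This proves the assertion about eigenvalues.

The homomorphism $g\mapsto g(W)$ is contractive on $\cA_n$, so $\sigma(G(W))\subset K$. It is isometric, because $\|p(W)(qZ_1^k)\|_2\to\|pq\|_2$ as $k\to\infty$ for all polynomials $p,q$. Since $\sigma(G_r)\subset\Omega$, fact (B) gives $K\setminus\Omega\subset\sigma(G(W))$. Finally, if $\|X\|<1$, the unnormalized Berezin kernel
$$
h\mapsto\sum_\alpha\binom{|\alpha|+m-1}{m-1}^{1/2}Z_\alpha\otimes X_\alpha^*h
$$
is bounded and injective, and it intertwines $X_i^*$ with $W_i^*\otimes I$. Hence every eigenvalue of $G(X)^*$ is an eigenvalue of $G(W)^*$, and $\Omega\subset\sigma(G(W))$.
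\end{proof}

The {\it noncommutative polydisc algebra} $\cP_n$ is the completion of the polynomials in the norm $\sup\|p(T)\|$, where the supremum is taken over all $n$-tuples $T$ of contractions.

\begin{theorem}
There is $H\in\cP_n$ whose spectrum in $\cP_n$ is $K$, and whose eigenvalues at the $n$-tuples of strictly contractive matrices form the set $\Omega$.
\end{theorem}

\begin{proof}
Consider the pair $V=(V_1,V_2)$ of polynomials
$$
V_1:=\tfrac12(1+Z_1)Z_2^3,\qquad V_2:=\tfrac12(1-Z_1)Z_2Z_1Z_2Z_1Z_2.
$$
If $T_1$ and $T_2$ are contractions, then
\begin{equation}\label{row}
V_1(T)V_1(T)^*+V_2(T)V_2(T)^*\leq\tfrac12\|T_2\|^2(I+T_1T_1^*)\leq\|T_2\|^2I.
\end{equation}
Hence $\iota(g):=g(V_1,V_2)$ defines a contractive unital homomorphism from $\cA_2$ to $\cP_n$.

We claim that every pair $X=(X_1,X_2)$ on a finite dimensional space $\cE$, with $\|X\|<1$, is the restriction of $V(T)$ to an invariant subspace for some tuple $T$ of strictly contractive matrices. Put $Q:=\frac12(I+X_1X_1^*-X_2X_2^*)$. Then $X_1X_1^*<Q$ and $X_2X_2^*<I-Q$. By the spectral theorem, there is a unitary $U$ with $\operatorname{Re}U=2Q-I$. We have
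$$
\tfrac14(I+U)(I+U)^*=Q,\qquad\tfrac14(I-U)(I-U)^*=I-Q.
$$
Therefore the matrices
$$
Y_1:=2r^{-2}(I+rU)^{-1}X_1,\qquad Y_2:=2r^{-4}(I-rU)^{-1}X_2
$$
are strict contractions for $r=1$, and hence also for some $r\in(0,1)$, which we fix. Define strict contractions on $\cE^5$ by
\begin{align*}
T_1(h_0,h_1,h_2,h_3,h_4)&:=r(Uh_0,\,h_2,\,h_1,\,h_4,\,h_3),\\
T_2(h_0,h_1,h_2,h_3,h_4)&:=(rh_3,\,rh_0,\,0,\,Y_1h_1,\,Y_2h_2),
\end{align*}
and $T_i:=0$ for $i>2$. The first copy of $\cE$ is invariant under $T_1$, $T_2^3$, and $T_2T_1T_2T_1T_2$. These operators act on it as $rU$, $r^2Y_1$, and $r^4Y_2$, respectively. So $V_i(T)$ acts on it as $X_i$, which proves the claim.

The claim shows that $\iota$ is isometric. Let $G\in\cA_2$ be as in the last assertion of Theorem \ref{main}, and set $H:=\iota(G)$. By the claim and \eqref{row}, the eigenvalues of $H$ at the tuples of strictly contractive matrices form the set $\Sigma(G)=\Omega$. In particular, $\Omega$ is contained in the spectrum of $H$. This spectrum is contained in $\sigma(G)=K$, and it contains $K\setminus\Omega$ by (B).
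\end{proof}

\bigskip

\end{document}
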